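# Syntropy and Shannon's entropy: the exact joint range of complementary functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the joint range of any number of continuous symmetric functionals of a probability distribution, assuming only that, for each $k$, the first $k$ detect every change of at most $k+1$ probabilities. The range is homeomorphic to a cyclic polytope, its ordered level sets are contractible, and its extremal distributions are explicit and unique. Neither differentiability nor a sum form is required. This gives optimal bounds among syntropy, expectancy, entropy, extropy and subentropy. It also determines all entropy–syntropy equilibrium levels. The largest tends to $1-\Omega$, where $\Omega e^\Omega=1$.

**Keywords:** Syntropy; Expectancy; Entropy; Information diagram; Cyclic polytope

## I. Introduction

Order and disorder in a system are often summarized by a few functionals of one probability distribution, of which Shannon's entropy [1] is the best known. Mendez-Moreno [2] proposed two complements to it, expectancy and syntropy. That work bounds them by constants and suggests, on numerical grounds, that syntropy and entropy balance at a limiting probability near $0.01$. The complete form of such bounds is the *joint range*: the set of values that the functionals can take simultaneously.

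Joint ranges are known in two main settings. For two functionals of the form $\sum_i f(p_i)$, Berry and Sanders [4] extended the diagrams of Harremoës and Topsøe [3] under a convexity condition. For more functionals, the results we know of rely on power sums. They include the work of Ursell [5], of Arnold, Givental and Kostov (see [6]), of Harremoës on Rényi entropies [7], and of Brady [8]. Acevedo, Blekherman, Debus and Riener [9] proved that the range of the first power sums has the structure of a cyclic polytope. Entropy, expectancy and syntropy together fall in neither setting.

We prove that this structure follows from a local injectivity condition, for arbitrary continuous symmetric functionals (Theorems 1–3). The condition covers both earlier settings, and it is strictly weaker than that of [4] even for two sums. We then obtain the optimal syntropy bounds and solve the equilibrium problem of [2].

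## II. Mathematical Formulation

Let $N\ge2$, let $\Delta_N$ be the probability simplex, and let $W_N=\{p\in\Delta_N:p_1\ge\dots\ge p_N\}$. We put $p_{N+1}=0$. A *functional* is a continuous symmetric function on $\Delta_N$, or equivalently a continuous function on $W_N$. With $\beta_N=1/(N(e^{1/N}-1))$, entropy, expectancy and syntropy are

$$H=-\sum_i p_i\ln p_i,\qquad E_N=\beta_N\sum_i(e^{p_i}-1),\qquad S_N=\beta_N\sum_i p_i(e^{p_i}-1).$$

A vector $v$ has an *alternation of length $\ell$ and sign $\epsilon\in\{+,-\}$* if $\epsilon(-1)^{j-1}v_{i_j}>0$ for some $i_1<\dots<i_\ell$. A continuous map $\Phi:W_N\to\mathbb R^m$ has the *crossing property* if

$$p\ne q,\quad \Phi(p)=\Phi(q)\quad\Longrightarrow\quad p-q\text{ has an alternation of length }m+2.$$

For $m=0$ this always holds, because $p-q$ has sum zero.

**Lemma 1.** *Let $p,q$ be nonincreasing nonnegative vectors of equal length. Inserting the same entries into both and sorting does not change the lengths and signs of the alternations of $p-q$.*

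*Proof.* Put $n_p(t)=\#\{i:p_i>t\}$ and $I_i=[\min(p_i,q_i),\max(p_i,q_i))$. Then

$$n_p-n_q=\sum_i\operatorname{sgn}(p_i-q_i)\,\mathbf 1_{I_i}.$$

If $i<j$ carry opposite signs, then $I_j$ lies entirely below $I_i$. So the alternations of $p-q$ are those of $n_p-n_q$, read from large $t$ to small $t$. Common entries cancel in $n_p-n_q$. ∎

Let $u_k$ be uniform on the first $k$ outcomes. Each $q\in W_N$ equals $\sum_k k(q_k-q_{k+1})u_k$, so $W_N$ is a simplex with vertices $u_k$. Write $K(q)=\{k:q_k>q_{k+1}\}$. Given $m$ and $\epsilon$, choose a set $B$ as follows and put $r=(m+1-|B|)/2$.

| | $\epsilon=-$ | $\epsilon=+$ |
|---|---|---|
| $m$ even | $B=\{N\}$ | $B=\{1\}$ |
| $m$ odd | $B=\varnothing$ | $B=\{1,N\}$ |

Define

$$\Gamma_m^\epsilon=\{q\in W_N:\ K(q)\setminus B\text{ can be covered by }r\text{ pairs }\{k,k+1\}\}.$$

This is a union of closed faces of $W_N$. With $a\ge b\ge c\ge0$, the first cases consist of the following distributions:

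$$\begin{aligned}
\Gamma_1^-&:\ (a,\dots,a,b,0,\dots,0), &\qquad \Gamma_1^+&:\ (a,b,\dots,b),\\
\Gamma_2^-&:\ (a,\dots,a,b,c,\dots,c), & \Gamma_2^+&:\ (a,b,\dots,b,c,0,\dots,0).
\end{aligned}\tag{1}$$

A list of positions with alternating signs is *free at $q$* if each negative position $i$ has $q_i>q_{i+1}$, and each positive position $i$ has $i=1$ or $q_{i-1}>q_i$. Small changes at these positions, with these signs, keep $q$ nonincreasing and nonnegative.

**Lemma 2.**

(a) *If $q\in\Gamma_m^\epsilon$ and $p\in W_N$, then $p-q$ has no alternation of length $m+2$ and sign $\epsilon$.*

(b) *If $q\in W_N\setminus\Gamma_m^\epsilon$, then some list of $m+2$ positions with first sign $\epsilon$ is free at $q$.*

*Proof.* The sign pattern in question has exactly $r+1$ negative terms. It starts with $+$ exactly when $1\in B$, and it ends with $+$ exactly when $N\in B$.

(a) Suppose the alternation exists. A negative position $i$ followed by a positive position $j$ gives $q_i>p_i\ge p_j>q_j$, so $K(q)$ meets $[i,j)$. A final negative position $i$ gives $q_i>0$, so $K(q)$ meets $[i,N]$. We obtain $r+1$ elements of $K(q)\setminus B$ at mutual distances at least $2$. They cannot be covered by $r$ pairs.

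(b) Covering greedily from the left gives $k_0<\dots<k_r$ in $K(q)\setminus B$ with gaps at least $2$. Take these as the negative positions and $k_0+1,\dots,k_{r-1}+1$ as positive positions. Add the positive position $1$ if $1\in B$, and the positive position $k_r+1$ if $N\in B$. ∎

The next lemma takes the place of the implicit function theorem.

**Lemma 3.** *Let $\Phi:W_N\to\mathbb R^m$ have the crossing property, and let $i_1<\dots<i_{m+2}$, with alternating signs $\epsilon_j$, be free at $q$. Then there are points $q'\in W_N$ arbitrarily close to $q$ with*

$$\Phi(q')=\Phi(q),\qquad q'=q+\sum_j\epsilon_jx_j\mathbf e_{i_j},\qquad\text{all }x_j>0.$$

*Proof.* Write $v(x)=\sum_j\epsilon_jx_j\mathbf e_{i_j}$. For small $\delta>0$, consider the $m$-sphere

$$\Sigma=\Big\{x\in\mathbb R^{m+2}:\ \sum_j\epsilon_jx_j=0,\ \|x\|=\delta\Big\}.$$

Let $x_+$ be the coordinatewise positive part of $x$. Let $Z(x)$ be the sum of the entries of $q+v(x_+)$, and put $P(x)=(q+v(x_+))/Z(x)\in W_N$. The vector $v(x_+)-v((-x)_+)=v(x)$ has sum zero. Hence $Z(x)=Z(-x)$ and

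$$P(x)-P(-x)=v(x)/Z(x)\ne0.$$

By the Borsuk–Ulam theorem, $\Phi(P(x))=\Phi(P(-x))$ for some $x\in\Sigma$. The crossing property forces $v(x)$ to alternate on all $m+2$ positions. After replacing $x$ by $-x$ if necessary, every $x_j$ is positive. Then $P(-x)=q$ and $P(x)=q+v(x)$. ∎

## III. Theorems and Propositions

The theorems treat general functionals. The propositions verify their hypothesis in particular cases. All level sets are taken in $W_N$.

### i. Theorems

**Theorem 1.** *Let $\Phi:W_N\to\mathbb R^m$ have the crossing property. Every nonempty level set $X$ contains exactly one point $p^-$ of $\Gamma_m^-$ and exactly one point $p^+$ of $\Gamma_m^+$. These are its lexicographic minimum and maximum. Moreover, $X$ is contractible.*

*Proof.* Suppose $p\ne q$ both lie in $X\cap\Gamma_m^\epsilon$. One of $p-q$ and $q-p$ has an alternation of length $m+2$ and sign $\epsilon$, contrary to Lemma 2(a).

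The lexicographic maximum of $X$ exists by compactness. If it were outside $\Gamma_m^+$, Lemmas 2(b) and 3 would produce a larger point of $X$. The minimum is treated in the same way.

For contractibility, let $\pi_j$ be the projection onto the first $j$ coordinates, and call the nonempty fibres of $\pi_j|_X$ *slices*. With $B$ and $r$ as for $\Gamma_m^-$, let $Y_j$ be the compact set of $q\in X$ for which $K(q)\setminus(B\cup\{1,\dots,j\})$ can be covered by $r$ pairs.

The proof of Lemma 2 for $\epsilon=-$ applies to $Y_j$ when only positions beyond $j$ are used. By part (a), each slice contains at most one point of $Y_j$. By part (b) and Lemma 3, each nonempty relatively open and closed subset of a slice contains such a point, namely its lexicographic minimum. So every slice is connected. Also, $\pi_j:Y_j\to\pi_j(X)$ is a continuous bijection of compact sets, and has a continuous inverse $s_j$.

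The projection $\pi_{j+1}(X)\to\pi_j(X)$ therefore has intervals as fibres and has the continuous section $\pi_{j+1}\circ s_j$. Sliding the last coordinate linearly gives a deformation retraction onto this section. Thus $X=\pi_N(X)$ is homotopy equivalent to the point $\pi_0(X)$. ∎

For functionals $F_1,\dots,F_m$, write $\Phi_k=(F_1,\dots,F_k)$. For a nonnegative vector $c$, let $|c|$ denote its sum.

**Theorem 2.** *Let $1\le m\le N-1$. The following conditions, each required for all $k=1,\dots,m$, are equivalent.*

(a) *For each $c\in[0,1]^{N-k-1}$ with $|c|<1$, the map $x\mapsto\Phi_k(x,c)$ is locally injective on $\{x_1>\dots>x_{k+1}>0,\ |x|=1-|c|\}$.*

(b) *If $p,q\in\Delta_N$ differ in at most $k+1$ coordinates and $\Phi_k(p)=\Phi_k(q)$, then $q$ is a rearrangement of $p$.*

(c) *$\Phi_k$ has the crossing property.*

We call such a sequence $F_1,\dots,F_m$ **complementary**.

*Proof.* Lemma 1 gives (c)⇒(b), and (b)⇒(a) is immediate. Assume (a). We prove (c) by induction on $k$, so suppose that $\Phi=\Phi_{k-1}$ has the crossing property.

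*Step 1: changes of $k+1$ coordinates.* Fix $c$. The nonincreasing nonnegative vectors $x\in\mathbb R^{k+1}$ with $|x|=1-|c|$ form a scaled copy of $W_{k+1}$. By Lemma 1, $x\mapsto\Phi(x,c)$ has the crossing property there.

Let $A$ be one of its level sets, with more than one point. By Theorem 1, $A$ is compact and connected. Any two of its points differ in all $k+1$ coordinates, with alternating signs. Hence $A$ is an arc parametrized by $x_1$, along which $x_1,x_3,\dots$ strictly increase and $x_2,x_4,\dots$ strictly decrease.

The quantities $x_j-x_{j+1}$ and $x_{k+1}$ are nonnegative and strictly monotone on $A$. They are therefore positive away from its endpoints. By (a), $F_k(\cdot,c)$ is locally injective on the open arc. Being continuous, it is strictly monotone on $A$.

*Step 2: the direction is the same on every arc.* Consider the convex set

$$M=\{(x,c):x_1>\dots>x_{k+1}>0,\ c\ge0,\ |x|+|c|=1\}.$$

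Every arc from Step 1 meets $M$. Every point of $M$ lies on such an arc, by Lemma 3 applied to all $k+1$ positions of $x$.

The endpoints $x^\pm$ of this arc depend continuously on $(x,c)\in M$. Indeed, along a sequence converging in $M$, any limit point of $x^\pm$ lies in the limiting level set. After scaling, it also lies in the closed set $\Gamma_{k-1}^\pm\subset W_{k+1}$. By Theorem 1 it is the corresponding endpoint.

Thus $F_k(x^+,c)-F_k(x^-,c)$ is continuous and nonzero on $M$, and has a constant sign $\sigma_k$. We have shown:

> (∗) Let $q,q'\in W_N$ be distinct, differ in at most $k+1$ positions, and satisfy $\Phi_{k-1}(q')=\Phi_{k-1}(q)$. Then $\sigma_k(F_k(q')-F_k(q))$ is nonzero and has the sign of the first nonzero entry of $q'-q$.

*Step 3: arbitrary changes.* Let $p\ne q$ in $W_N$ satisfy $\Phi(p)=\Phi(q)$, and suppose that $p-q$ has no alternation of length $k+2$. We must show that $F_k(p)\ne F_k(q)$.

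By induction, the nonzero entries of $p-q$ form exactly $k+1$ runs of constant sign. Exchanging $p$ and $q$ if necessary, we take the first run to be positive. Define the compact set

$$T=\{z\in W_N:\ \Phi(z)=\Phi(p),\ \min(p_i,q_i)\le z_i\le\max(p_i,q_i)\text{ for all }i\}.$$

Let $z\in T\setminus\{p\}$. The nonzero entries of $p-z$ have the signs of those of $p-q$, and they contain an alternation of length $k+1$. So they also form exactly $k+1$ runs, the first positive. Select the first position of each positive run and the last position of each negative run.

- At a selected positive position $i>1$, we have $z_{i-1}\ge p_{i-1}\ge p_i>z_i$.
- At a selected negative position $i$, we have $z_i>p_i\ge p_{i+1}\ge z_{i+1}$.

The selected positions are thus free at $z$. Lemma 3 moves these coordinates slightly toward $p$ and gives a point $z'\in T$. By (∗), $\sigma_kF_k(z')>\sigma_kF_k(z)$.

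Hence $p$ is the only maximizer of $\sigma_kF_k$ on $T$. Since $q\in T$, we get $F_k(p)\ne F_k(q)$. ∎

**Theorem 3 (joint range).** *Let $F_1,\dots,F_m$ be complementary, $1\le m\le N-1$, and put $R=\Phi_m(\Delta_N)$.*

(a) *For each $p\in W_N$ there are unique $p^\pm\in\Gamma_{m-1}^\pm$ with $\Phi_{m-1}(p^\pm)=\Phi_{m-1}(p)$. With a sign $\sigma_m$ independent of $p$,*

$$\sigma_mF_m(p^-)\le\sigma_mF_m(p)\le\sigma_mF_m(p^+).\tag{2}$$

*Equality holds only for $p=p^-$ and $p=p^+$, respectively. Every intermediate value occurs on the same level set of $\Phi_{m-1}$.*

(b) *There is a homeomorphism from the cyclic polytope $C=\operatorname{conv}\{(k,k^2,\dots,k^m):1\le k\le N\}$ onto $R$ that sends $(k,\dots,k^m)$ to $\Phi_m(u_k)$. The boundary of $R$ is $\Phi_m(\Gamma_{m-1}^-\cup\Gamma_{m-1}^+)$.*

(c) *The level set over each point of $R$ is contractible. If $N\ge m+2$, it is a single distribution exactly when that point lies on $\partial R$.*

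*Proof.* (a) Theorems 1 and 2 give $p^\pm$. At any point outside $\Gamma_{m-1}^+$, Lemmas 2(b) and 3, together with (∗), increase $\sigma_mF_m$ within the level set. So $p^+$ is the only maximizer. Likewise $p^-$ is the only minimizer. Intermediate values occur because the level set is connected.

(b) Consider the linear map $\Lambda:W_N\to\mathbb R^m$ with coordinates

$$\Lambda_j(p)=\sum_i\big(i^{j+1}-(i-1)^{j+1}\big)p_i.$$

It satisfies $\Lambda(u_k)=(k,\dots,k^m)$, so its image is $C$. If $\Lambda(p)=\Lambda(q)$, then $p-q$ is orthogonal to every polynomial in $i$ of degree at most $m$. This is impossible for a nonzero vector with at most $m+1$ runs, since such a polynomial can match its signs. So $\Lambda$ has the crossing property.

By Theorem 1 and compactness, $\Lambda$ and $\Phi_m$ map $\Gamma_m^-$ homeomorphically onto $C$ and $R$. Every $u_k$ lies in $\Gamma_m^-$. Thus $\theta=\Phi_m\circ(\Lambda|_{\Gamma_m^-})^{-1}$ is the required homeomorphism. Invariance of domain gives $\theta(\partial C)=\partial R$.

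Put $G=\Gamma_{m-1}^-\cup\Gamma_{m-1}^+$. An alternation of length $m+2$ contains alternations of length $m+1$ of both signs. By Lemma 2(a), each point of $G$ is therefore alone in its level set of $\Phi_m$. In particular, $G\subset\Gamma_m^-$.

By Gale's evenness condition [10], the $m$ vertex indices of any facet of $C$ split into disjoint pairs $\{k,k+1\}$ and a subset of $\{1,N\}$. Hence $\partial C\subset\Lambda(G)$, which gives $\partial R\subset\Phi_m(G)$. Conversely, by (a), each point of $\Phi_m(G)$ is an endpoint of the intersection of $R$ with a line, and so lies on $\partial R$.

(c) Contractibility follows from Theorems 1 and 2. The level sets over $\partial R$ were just shown to be single points.

Conversely, suppose a level set is $\{q\}$. Then $q\in\Gamma_m^-\cap\Gamma_m^+$, so by Theorem 1 the point $q$ is also alone in its level set of $\Lambda$. Every interior point of $C$ is the image of a relative interior point of $W_N$, and so has a level set of dimension $N-1-m\ge1$. Hence $\Lambda(q)\in\partial C$, and $\Phi_m(q)=\theta(\Lambda(q))\in\partial R$. ∎

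### ii. Propositions

On a face of $\Delta_N$, the partial derivatives $\partial_iF$ in the positive coordinates are defined up to a common additive constant. That constant does not affect the following test.

**Proposition 1.** *Let $F_1,\dots,F_m$ be functionals that are $C^1$ on the relative interior of every face of $\Delta_N$. Suppose that*

$$\det\big(1,\ \partial_iF_1(p),\ \dots,\ \partial_iF_k(p)\big)_{i\in I}\ne0\tag{3}$$

*for all $k\le m$, all $p$, and all sets $I$ indexing $k+1$ distinct positive entries of $p$. Then the sequence is complementary.*

*Proof.* The inverse function theorem gives condition (a) of Theorem 2. ∎

Suppose that, at a given $p$, we can write $\partial_iF_j(p)=\psi_j(p_i)$ with $\psi_j$ differentiable. The function $\psi_j$ may depend on $p$. By Rolle's theorem, (3) then follows from this condition:

> (R) Every nontrivial linear combination of $\psi_1',\dots,\psi_k'$ has at most $k-1$ zeros in $(0,1)$.

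We also treat the extropy $J$ [11] and the subentropy $Q$ [12], the latter extended to repeated entries by continuity:

$$J=-\sum_i(1-p_i)\ln(1-p_i),\qquad Q=-\sum_i\frac{p_i^N\ln p_i}{\prod_{j\ne i}(p_i-p_j)}.$$

**Proposition 2.** *Each of the following sequences is complementary whenever $N$ exceeds its length, and the same holds for their initial segments:*

(a) *$H,E_N,S_N$, in any order;*

(b) *$H,E_N,S_N,J$;*

(c) *$Q,E_N,S_N$, in any order;*

(d) *$H,Q$.*

*Proof.* We check (R).

(a) Up to nonzero constants, $e^{-t}\psi'(t)$ equals $1$ for $E_N$, $t+2$ for $S_N$, and $w(t)=e^{-t}/t$ for $H$. We have $w>0$, $w'<0$ and $w''>0$. So the three functions are positive, and the ratio of any two is strictly monotone. A nontrivial combination of all three is nonzero affine, strictly convex or strictly concave. It has at most two zeros.

(b) The function for $J$ is $w_J(t)=e^{-t}/(1-t)$. The ratio

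$$\frac{w_J''(t)}{w''(t)}=\frac{(1+t^2)(1-t)^{-3}}{t^{-1}+2t^{-2}+2t^{-3}}$$

is strictly increasing on $(0,1)$. So any combination involving $w$ or $w_J$ has a second derivative with at most one zero. The combination itself has at most three.

(c) We use a half-line integral for $Q$, of the kind studied in [13]. Put $\Pi(s)=\prod_i s/(s+p_i)$. For distinct positive entries, partial fractions give

$$\Pi(s)=1-\sum_i\frac{\lambda_i}{s+p_i},\qquad \lambda_i=\frac{p_i^N}{\prod_{j\ne i}(p_i-p_j)}.$$

Comparing the $1/s$ terms at infinity gives $\sum_i\lambda_i=1$. Therefore

$$Q=\int_0^\infty\Big(\frac{s}{1+s}-\Pi(s)\Big)\,ds,$$

and this extends to $\Delta_N$ by continuity. Differentiating along a face gives

$$\partial_iQ-\partial_jQ=\int_0^\infty\Pi(s)\Big(\frac1{s+p_i}-\frac1{s+p_j}\Big)\,ds.$$

So we may take $\psi_Q'(t)=-\int_0^\infty\Pi(s)(s+t)^{-2}\,ds$. The function $-e^{-t}\psi_Q'(t)$ is positive, with negative first and positive second derivative. These are the only properties of $w$ used in (a).

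(d) We have

$$\frac{\psi_Q'(t)}{\psi_H'(t)}=\int_0^\infty\frac{\Pi(ts)}{(1+s)^2}\,ds.$$

This is strictly increasing in $t$, because $\Pi$ is. ∎

**Proposition 3 (optimal syntropy bounds).** *Let $p\in W_N$, and choose $p^\pm$ in one of the following ways.*

(a) *For $N\ge3$, let $p^\pm$ be the points of $\Gamma_1^\pm$ with the entropy of $p$.*

(b) *For $N\ge4$, let $p^\pm$ be the points of $\Gamma_2^\pm$ with the entropy and the expectancy of $p$.*

*These points exist, are unique, have the shapes (1), and satisfy*

$$S_N(p^-)\le S_N(p)\le S_N(p^+).$$

*Equality holds only at $p^-$ and $p^+$, respectively, and all intermediate values occur under the same constraints.*

Part (a) also follows from [4]. Part (b) lies outside the scope of that theorem.

*Proof.* By Theorem 3 it suffices to show that $\sigma_k=+1$, where $k=2$ in (a) and $k=3$ in (b).

Take $q$ with distinct positive entries, and apply Lemma 3 to the constraints, with first sign $+$. The moving coordinates sweep out disjoint closed intervals $I_1,\dots,I_{k+1}$ in $(0,1)$, listed from right to left. Any sum $\sum_if(q_i)$ changes by $L(f')$, where

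$$L(g)=\sum_j(-1)^{j-1}\int_{I_j}g.$$

Thus $L$ annihilates $1$ and $\ln t$, and also $e^t$ if $k=3$.

Choose $k$ points separating the intervals. By the zero counts in Proposition 2, there is a function

$$g(t)=(1+t)e^t+a+b\ln t+ce^t,\qquad\text{with }c=0\text{ if }k=2,$$

that vanishes at these points.

On $(0,\infty)$, the function $e^{-t}g'=t+2+bw+c$ has at most $k-1$ zeros, counted with multiplicity. For $k=2$ it is positive or has positive derivative. For $k=3$ it is affine or has nonvanishing second derivative.

So the $k$ chosen zeros of $g$ are simple, and there are no others. Since $g>0$ for large $t$, its sign on $I_j$ is $(-1)^{j-1}$. The change in syntropy is $\beta_NL(g)>0$. ∎

### iii. Properties

#### Recovery of earlier bounds

For $F_1=\sum_ig(p_i)$ and $F_2=\sum_if(p_i)$, Berry and Sanders [4] assume that $g'$ is strictly monotone and that $f'$ is a strictly convex or strictly concave function of $g'$. This implies (3).

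For the power sum of exponent $\alpha>0$, $\alpha\neq1$, and for the Rényi entropy of any order $\alpha>0$, the function $\psi'$ is a nonzero multiple of $t^{\alpha-2}$. Descartes' rule of signs gives (R) for any number of distinct real orders. So Theorem 3 contains the extremal results of [4] and those for power sums and Rényi entropies on the simplex.

#### Strict improvement for two functionals

Berry and Sanders suggested from numerical examples that their condition is not necessary. The pair $S_N,\ H+J$ proves this.

Up to constants, $\psi_1(t)=(1+t)e^t$ and $\psi_2(t)=\ln t-\ln(1-t)$. The ratio $\psi_1'/\psi_2'=t(1-t)(t+2)e^t$ is not monotone, so their condition fails.

Condition (3), however, involves only triples with $x+y+z\le1$. For distinct positive $x,y,z$ of this kind, the second divided difference of $\psi_2$ is

$$\psi_2[x,y,z]=\int_0^\infty\Big(\frac1{(s+1-x)(s+1-y)(s+1-z)}-\frac1{(s+x)(s+y)(s+z)}\Big)\,ds.$$

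It is negative because $1-x>y$, $1-y>z$ and $1-z>x$. The determinant in (3) is a nonzero multiple of

$$\psi_1[x,y]\,\psi_2[x,y,z]-\psi_1[x,y,z]\,\psi_2[x,y].$$

The other three divided differences are positive, so this is negative. The case $k=1$ of (3) holds because $\psi_1$ is strictly increasing. The pair is therefore complementary, and (2) holds for every $N\ge3$.

### iv. Interaction with Shannon's Entropy

#### Equilibrium levels

Following [2], we compare $S_N$ with the entropy in base $N$. Call $\eta$ an *equilibrium level* if some $p\in\Delta_N$ has $S_N(p)=H(p)/\ln N=\eta$. Write $h(t)=-t\ln t-(1-t)\ln(1-t)$, and let $\Omega=0.567143\ldots$ be the solution of $\Omega e^\Omega=1$.

**Theorem 4.** *For $N\ge3$, the equilibrium levels form an interval $[\eta_N^-,\eta_N^+]$. Each endpoint $\eta_N^\pm$ is attained by exactly one point of $W_N$, which lies in $\Gamma_1^\pm$. As $N\to\infty$,*

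$$\eta_N^-\sim\frac{\ln\ln N}{\ln N},\qquad \eta_N^+=1-\Omega+\frac{h(\Omega)}{(1+\Omega)\ln N}+O\Big(\frac1{\ln^2N}\Big).$$

*Proof.* Each of $\Gamma_1^\pm$ is a path from $u_1$ to $u_N$ along which mass moves from larger entries to smaller ones. By strict concavity and convexity, $H$ strictly increases along it and $S_N$ strictly decreases.

Let $S^\pm(\eta)$ be the syntropy at the point of $\Gamma_1^\pm$ with $H=\eta\ln N$. On $[0,1]$, both functions decrease continuously from $\beta_N(e-1)$ to $1/N$. Each therefore has a unique fixed point $\eta_N^\pm$.

By Proposition 3(a), $\eta$ is an equilibrium level exactly when $S^-(\eta)\le\eta\le S^+(\eta)$. This is equivalent to $\eta_N^-\le\eta\le\eta_N^+$. The equality cases give uniqueness at the endpoints.

On $\Gamma_1^+$, with $t=p_1$, we have uniformly in $t$

$$S_N=t(e^t-1)+O(1/N),\qquad \frac H{\ln N}=1-t+\frac{h(t)}{\ln N}+O(1/N).\tag{4}$$

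At equilibrium, $te^t=1+h(t)/\ln N+O(1/N)$, so $t=\Omega+O(1/\ln N)$. The derivative of $te^t$ at $\Omega$ is $(1+\Omega)/\Omega$. Hence

$$t=\Omega+\frac{\Omega\,h(\Omega)}{(1+\Omega)\ln N}+O\Big(\frac1{\ln^2N}\Big).$$

Substituting in the second formula of (4) gives $\eta_N^+$.

On the segment of $\Gamma_1^-$ from $u_k$ to $u_{k+1}$,

$$\ln k\le H\le\ln(k+1),\qquad \beta_N(e^{1/(k+1)}-1)\le S_N\le\beta_N(e^{1/k}-1).\tag{5}$$

At equilibrium $k\to\infty$, since otherwise $H/\ln N$ would tend to $0$ along a subsequence on which $S_N$ stays bounded away from $0$. Thus $\eta_N^-\sim1/k\sim\ln k/\ln N$. This gives $k\ln k\sim\ln N$, hence $\ln k\sim\ln\ln N$, and the formula follows. ∎

#### The two-outcome equilibrium point

The text and the program of [2] use different equations. Neither has a root tending to $0.01$.

The text restricts the equilibrium equation to $p=(t,1-t,0,\dots,0)$. For $N\ge4$, convexity and $\beta_N\ge e^{-1/N}$ give

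$$S_N\ge e^{-1/4}(e^{1/2}-1)=2\sinh\tfrac14>\tfrac12\ge\frac{h(t)}{\ln N}.$$

So this equation has no solution.

The program seeks a solution of $h(t)/(e^t-1)=\beta_N\ln N$. The left side is the product of the positive decreasing functions $h(t)/t$ and $t/(e^t-1)$. It falls from $\infty$ to $0$ on $(0,1)$ and equals $\ln(e/t)+o(1)$ as $t\to0$. The right side is $\ln N+o(1)$. Hence the root is unique, and $t_N\sim e/N$. The value reported in [2] agrees to within $10^{-9}$ with $0.01$, the lower end of the program's bisection interval.

## IV. Time Series and Spectral Application

### i. Definition

Let $p$ be the empirical distribution of a time series over $N$ bins, or its power spectrum normalized over $N$ frequencies. Then $S_N(p)$ is the temporal or spectral syntropy of [2]. Put $\eta=H(p)/\ln N$.

### ii. Calculation

The syntropy lies in $[S^-(\eta),S^+(\eta)]$. Each endpoint is found by solving one monotone scalar equation. For fixed $0<\eta<1$ and $N\to\infty$, formulas (4) and (5) give

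$$S^-(\eta)\sim N^{-\eta},\qquad S^+(\eta)\to(1-\eta)(e^{1-\eta}-1).$$

### iii. Interpretation

At a given spectral entropy, syntropy is largest for one line above a flat background. It is smallest for equal lines together with at most one weaker line. The ratio of these extremes grows like $N^\eta$, which measures how much syntropy can vary while entropy stays fixed.

## V. Conclusion

If, for each $k$, the first $k$ functionals detect changes of $k+1$ probabilities, their whole joint range is determined by the sets $\Gamma^\pm_{m-1}$. These sets do not depend on the functionals. For entropy, expectancy and syntropy, this replaces the constant bounds of [2] by the exact range for every $N\ge4$. The proposed limiting equilibrium point is replaced by an interval of levels whose endpoints tend to $0$ and $1-\Omega$.

## VI. Discussion

Several ingredients have precedents. The extremal shapes appear for power sums in [5, 6, 8, 9]. Brady [8] proves their optimality under power-sum constraints by counting sign changes, and deduces connectedness from uniqueness. Lemma 2 and Theorem 1 adapt those ideas. He also treats general smooth symmetric objectives when the first two power sums are fixed. Contractibility for power sums is in Kostov [6], and the cyclic polytope structure is in [9]. Step 3 of Theorem 2 is a higher-order version of the transfer argument of Hardy, Littlewood and Pólya [14]. Producing sign alternations by the Borsuk–Ulam theorem is familiar in approximation theory [15]. For subentropy, the maximum at a given purity appears in [16].

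The new part is the passage from local injectivity to the global structure for arbitrary continuous symmetric functionals. To our knowledge, the ranges of three and four functionals given by Proposition 2 are also new, as is the exact entropy–subentropy diagram.

Two limits should be noted. Our homeomorphism is only topological, as it must be for continuous functionals, whereas the boundary map of [9] is smooth on each open face. Also, Theorem 2 characterizes the crossing property, and we do not claim that this property is necessary for (2) at a single fixed $N$.
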